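# Every Lagrangian surface in $\mathbb{CP}^2$ has a triple grid diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blackwell, Gay and Lambert-Cole associate a closed Lagrangian surface in $\mathbb{CP}^2$ to each triple grid diagram whose three Legendrian links are maximal unlinks. We prove that this gives a well-defined surjection onto the set of Hamiltonian isotopy classes of closed embedded Lagrangian surfaces. We also determine which classes come from combinatorial diagrams.

## 1. Introduction

A (geometric) *triple grid diagram* is a finite subset $D$ of the two-torus that meets every vertical, horizontal and diagonal circle in zero or two points. It determines three Legendrian links. Call $D$ an *unlink diagram* if all three are unlinks whose components have $tb=-1$.

**Previous results.** Blackwell, Gay and Lambert-Cole [BGL] proved that every diagram gives a Lagrangian cap $L(D)$ for its three links, in the complement of three balls in $\mathbb{CP}^2$. For an unlink diagram, the cap can be filled by disks to give a closed embedded Lagrangian $\overline L(D)$. Gulati and Lambert-Cole [GL] described the moduli space of diagrams with a given underlying graph. Fushida-Hardy and Wakelin [FW] extended the construction to all symplectic toric $4$-manifolds.

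These results go from diagrams to Lagrangians. To my knowledge no converse has been proved. In [BGL], both uniqueness up to Hamiltonian isotopy and the problem of which Lagrangians arise are left open. It is even asked there whether every nonorientable surface with a Lagrangian embedding in $\mathbb{CP}^2$ occurs as some $\overline L(D)$.

**Theorem 1.**

(a) *For an unlink diagram $D$, the Hamiltonian isotopy class of $\overline L(D)$ depends only on $D$.*

(b) *Every closed embedded Lagrangian surface in $\mathbb{CP}^2$, not necessarily orientable or connected, is Hamiltonian isotopic to $\overline L(D)$ for some unlink diagram $D$.*

Part (b) is the main result. Part (a) is a short consequence of a theorem of Côté and Dimitroglou Rizell.

Normalize $\omega$ so that a line has area $1$. Call $D$ *rational* if its points have rational coordinates. Up to translation, these are the combinatorial diagrams of [BGL], with all dots in the same position in their cells.

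**Corollary 2.**

(a) *A closed Lagrangian $L\subset \mathbb{CP}^2$ is Hamiltonian isotopic to $\overline L(D)$ for a rational unlink diagram if and only if $\omega$ is rational on $H_2(\mathbb{CP}^2,L;\mathbb Z)$. This includes all monotone Lagrangians, in particular all of Vianna's tori [Vi].*

(b) *Every closed Lagrangian is Lagrangian isotopic to $\overline L(D)$ for a rational unlink diagram. In particular, the question of [BGL, §4.1] has a positive answer.*

**Method.** We identify $\mathbb{CP}^2$ with a quotient of a flat four-torus by $S_3$. This quotient carries a sequence of toric structures, corresponding to finer and finer triangulations of a plane. Interpolating the front of a Lagrangian linearly on such a triangulation produces a diagram. The holomorphic version of the quotient is classical [Lo]. The change of toric structure is modeled on the $SL_2(\mathbb Z)$ symmetry of the Ruijsenaars–Schneider system studied by Fehér and Klimčík [FK].

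We use the following known results.

* **(Q1)** (Gromov, McDuff; [MS, Theorem 9.4.2 and §9.5].) Let $X$ be a contractible symplectic $4$-manifold, $X_0\subset X$ compact, and $K\subset\mathbb R^4$ compact and star-shaped. A symplectomorphism $X\setminus X_0\to\mathbb R^4\setminus K$ agrees, outside any given neighborhood of $X_0$, with a symplectomorphism $X\to\mathbb R^4$. Also, every symplectomorphism of $\mathbb{CP}^2$ is Hamiltonian.
* **(Q2)** ([CD, Theorem 1.1].) Let $\Sigma$ be a connected open Riemann surface of finite type. A Lagrangian plane in $T^*\Sigma$ that equals a fiber outside a compact set is carried to that fiber by a compactly supported Hamiltonian isotopy.
* **(Q3)** A Legendrian knot bounding a Lagrangian disk in the ball has $tb=-1$ [Ch]. A Legendrian unlink whose components have $tb=-1$ is determined up to Legendrian isotopy by its number of components ([EF], as used in [BGL, §2.2]).
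* **(Q4)** ([AGV, §21].) A generic Lagrangian projection of a surface has only folds and cusps. At a cusp, in suitable base coordinates $y$, there is a generating family $\pm\sigma^4+y_1\sigma^2+y_2\sigma+g(y)$.
* **(Q5)** ([Ra].) A smooth circle action on $S^3$ is smoothly conjugate to a linear one.

## 2. Caps and their closures

Put $p_j=|z_j|^2/|z|^2$ and $q_j=\arg z_j/2\pi$. Then $p$ lies in a triangle $\Delta$, $q$ lies in $\mathbb T=(\mathbb R/\mathbb Z)^3/\text{diagonal}$, and $\omega=\sum dp_j\wedge dq_j$. The three families of circles in the definition of a diagram are $q_i-q_j=\text{const}$. The balls of [BGL] are $B_j=\{p_j\ge 5/6\}$. A surface in $B_j$ is *conical* if it is tangent to the radial Liouville field.

A *labelled surface* $(S,l)$ is a closed surface $S$ glued from triangles, each having vertices of colors $1,2,3$, together with an $\mathbb R/\mathbb Z$-valued $1$-cocycle $l$. Each triangle determines a point $q\in\mathbb T$, by requiring $q_j-q_i$ to be the label of its edge from color $i$ to color $j$. It thus determines a Lagrangian *sheet* $\Delta\times\{q\}$.

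A diagram gives a labelled surface: take one triangle for each point, and glue two triangles along their $ij$-edges when they have the same $q_j-q_i$. Conversely, if $S$ is a simplicial complex and edges with the same pair of colors have distinct labels, then $(S,l)$ comes from a diagram.

Two triangles sharing a $31$-edge with label $l$ give sheets meeting along the side $p_2=0$. Normalize $q_3=0$ and put $z=\sqrt{p_2/\pi}\,e^{2\pi iq_2}$. The two sheets project to rays in the $z$-plane. Choose an embedded arc $A:\mathbb R\to\mathbb C$ that agrees with these rays outside a small disk and has *zero action*, meaning $\int_Ap_2\,dq_2=0$. Put $k(\sigma)=\int_{-\infty}^\sigma A^*(p_2\,dq_2)$. Near the side, replace the two sheets by the *band*
$$q_1=l-\phi'(p_1)\,k(\sigma),\qquad z=\sqrt{\phi(p_1)}\,A(\sigma). \tag{1}$$
This is Lagrangian for every positive *profile* $\phi$, since $dp_1\wedge dq_1=-d(\phi\,dk)$.

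A *standard* profile equals $p_1$ for $p_1\le 1/4$ and $1/3$ for $p_1\ge1/3$. The band is then conical in $B_3$ and a product over the middle of the side. We use the symmetric formula at the other end.

Doing this for all edges gives an immersion of $S$ minus its vertices. If it is an embedding, we call it a *cap*. For a diagram, take the arcs so small that the bands along each side have disjoint ranges of the relevant $q_i-q_j$, and the modifications along different sides are disjoint. The result is the cap $L(D)$ of [BGL, §3.3], extended conically into the balls. Formula (1) is their formula, with the angle measured from $l$.

A *closure* of a cap is a closed embedded Lagrangian that meets the balls in disjoint disks and equals the cap outside compact subsets of their interiors. Thus $\overline L(D)$ is a closure of $L(D)$. Contracting these disks towards the center of their ball and extending them conically is a compactly supported Lagrangian isotopy of disks. It is therefore Hamiltonian.

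**Lemma 3.** *Let $C_s$ be a smooth family of caps for labelled surfaces $(S,l_s)$. Every closure of $C_0$ is Lagrangian isotopic to a closure of $C_1$. The isotopy is Hamiltonian if $[l_s]\in H^1(S;\mathbb R/\mathbb Z)$ is constant.*

*Proof.* The links move by a Legendrian isotopy, which is induced by a homogeneous Hamiltonian on $\mathbb C^2\setminus 0$. Cut this Hamiltonian off near $0$ and apply its flow to a sufficiently contracted filling. This gives a family of closures.

The Hopf connection $\sum p_j\,dq_j$ has curvature $\omega$, so it is flat on each closure. Along a horizontal lift of a sheet, all three $q_j$ are constant. Across the middle of the band (1), $q_1$ and $q_3$ return to their initial values, because $A$ has zero action. Hence the value of $q_j$ on the sheets gives a flat trivialization over the star of each vertex of color $j$. The transition functions are the labels, so

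$$\text{the holonomy class of a closure is }\pm[l]. \tag{2}$$

The flux of a Lagrangian isotopy is the derivative of its holonomy class. This proves the second assertion. ∎

**Proof of Theorem 1(a).** Any two choices of arcs and standard profiles for $D$ are joined by a family of caps. Indeed, embedded arcs with the same ends are isotopic with compact support. The action can be kept zero by adding a bump far out on one end. The whole family can then be scaled down to keep the bands disjoint. By Lemma 3, it remains to compare two disk fillings of the same unlink. Extend both conically to $\mathbb R^4=T^*\mathbb R^2$.

Let $G$ be a radial diffeomorphism of $\mathbb R^2$ with $G(x)=|x|x$ for $|x|\ge1$. For distinct $\xi_1,\dots,\xi_m\in\mathbb R^2$, let $F_0$ be the union of the graphs of $d\langle\xi_i,G\rangle$. It is conical at infinity. Its link is isotopic to $\bigcup S^1\times\{\xi_i\}$ in the boundary of a product of two disks, so it is an unlink. The cotangent lift of $G$, followed by a linear symplectic map, takes $F_0$ to a union of cotangent fibers. By (Q3) we may assume, after a Hamiltonian isotopy homogeneous at infinity, that $F_0$ has the given link.

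Any disk filling now becomes a disjoint union of planes, each equal to a fiber outside a compact set. Straighten these planes one at a time by (Q2), taking $\Sigma$ to be $\mathbb R^2$ minus the base points of those already straightened. So any two fillings are related by a compactly supported Hamiltonian isotopy. After contraction, this isotopy is supported in the ball. ∎

## 3. A flat model of $\mathbb{CP}^2$

Let $\mathfrak t=\{a\in\mathbb R^3:\sum a_i=0\}$, $\Lambda=\mathfrak t\cap\mathbb Z^3$, $T=\mathfrak t/\Lambda$ and $W=S_3$. The group $\Gamma=(\Lambda\oplus\Lambda)\rtimes W$ acts on $\mathfrak t\times\mathfrak t$ preserving $\sum da_i\wedge db_i$. Set
$$M=(\mathfrak t\times\mathfrak t)/\Gamma=(T\times T)/W.$$
A point of $T\times T$ is a triple of points of $\mathbb R^2/\mathbb Z^2$ with sum zero. Nine points are fixed by $W$, and every other nontrivial stabilizer is generated by a transposition. We call the fixed planes $\{a_i-a_j\in\mathbb Z,\ b_i-b_j\in\mathbb Z\}$ *mirrors*.

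Throughout, $(t,n)$ denote base coordinates along and across a line or curve, and $(\tau,\nu)$ are the dual momenta.

### The smooth structure

Near a general point of a mirror, take $(t,n)$ orthonormal and put $\zeta=t+i\tau$, $w=n+i\nu$. The transposition acts by $w\mapsto-w$. We declare
$$(\zeta,z),\qquad z=\frac{w^2}{\sqrt2\,|w|},$$
to be a chart on $M$. It is a Darboux chart.

Near each of the nine remaining points, $M$ is the cone on $Y=S^3/W$. In the charts above, the radial Liouville form and the scalar circle action are smooth. So $Y$ carries a contact form $\alpha_0$ with periodic Reeb flow. The elementary symmetric functions identify $(\mathfrak t\otimes\mathbb C)/W$ with $\mathbb C^2$, with weights $(2,3)$, so $Y\cong S^3$.

By (Q5), the Reeb field of $\alpha_0$ is also the Reeb field of a form $\alpha_1$ diffeomorphic to the contact form of an ellipsoid. Since $\alpha_1-\alpha_0$ is basic, Stokes' theorem gives $\int\alpha_0\wedge d\alpha_0=\int\alpha_1\wedge d\alpha_1$. Thus the two forms induce the same orientation, and the segment joining them consists of contact forms. By Gray's theorem $Y$ is the standard contact sphere. Its symplectization is $\mathbb C^2\setminus0$, which provides a Darboux chart at the cone point.

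Thus $M$ is a closed smooth symplectic manifold.

**Smoothing convention.** A linear map of the $w$-plane need not be smooth in the coordinate $z$ at $0$. However, a path of linear maps starting at the identity is a path of homotheties composed with the flow of a quadratic Hamiltonian. Cutting this Hamiltonian off radially near $0$ makes the path smooth in $z$, and changes it only on an arbitrarily small neighborhood of $0$. We always make this correction.

### Toric coordinates of level $N$

For an integer $N\ge1$, put
$$x=a+b/N,\qquad \xi=b.$$
These are Darboux coordinates. Let $\mathcal T_N$ be the equilateral triangulation of the $x$-plane by the lines $x_i-x_j\in\mathbb Z/N$. Mirrors project to lines of $\mathcal T_N$.

The group $\Gamma$ acts on $x$ through $(\Lambda/N)\rtimes W$, which is the reflection group of $\mathcal T_N$ and acts simply transitively on its triangles. The kernel translates $\xi$ by $N\Lambda$. Define
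$$p_1=N(x_1-x_2),\quad p_2=N(x_2-x_3),\quad p_3=1-p_1-p_2,$$
$$\xi/N=q_1(1,-1,0)+q_2(0,1,-1),\quad q_3=0 .$$
The triangle $\Delta=\{p_j\geq 0\}$ is a fundamental domain in the $x$-plane. The part of $M$ over its interior is $\operatorname{int}\Delta\times\mathbb T$, with the form $\sum dp_j\wedge dq_j$. In particular, **a horizontal piece $\xi=\text{const}$ over a triangle of $\mathcal T_N$ is a sheet in the sense of §2.**

Fix $\rho=1/100$. In $\mathbb{CP}^2$ let
$$K_3(r)=\{p_1+p_2/2\le r,\ \ p_2+p_1/2\le r\},$$
and define $K_1(r),K_2(r)$ symmetrically. For small $r$ these are convex domains in the standard balls. For $r=\rho$, the reflections of their moment images form regular hexagons $O_v$ around the vertices $v$ of $\mathcal T_N$, with sides perpendicular to the edges at $v$.

Let $X_j\subset M$ be the part over the hexagons of color $j$. Then $X_j\cong(O_v\times T)/W$. It deformation retracts onto the triangle $T/W$, so it is contractible.

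Along the side $p_1=0$, use the Darboux coordinates
$$t=p_2+p_1/2,\quad \tau=q_2,\quad n=p_1,\quad \nu=q_1-q_2/2 .$$
The reflection in this side is $(n,\nu)\mapsto(-n,-\nu)$. Let $P=(\mathbb R\times\mathbb R/\mathbb Z)/\pm$, with the smooth structure above at its two cone points. It is a plane, and $\iota(n,\nu)=(n,\nu+\frac12)$ is an involution of $P$ with one fixed point. Near the interior of the side:

* $M$ is $\{(t,\tau)\}\times P$ modulo $(\tau\mapsto\tau+1,\ \iota)$;
* $\mathbb{CP}^2$ is $\{(t,\tau)\}\times\mathbb C$ modulo $(\tau\mapsto\tau+1,\ -1)$, where the complex coordinate is $\sqrt{n/\pi}\,e^{2\pi i\nu}$.

Choose an area-preserving diffeomorphism $\psi:P\to\mathbb C$ with $\psi\iota=-\psi$ and $\psi=\sqrt{n/\pi}\,e^{2\pi i\nu}$ for $n\ge1$. It exists by the equivariant Moser argument, since the two remaining disks have area $1$ and both involutions are half-turns. Put
$$\psi_\delta(n,\nu)=\sqrt\delta\,\psi(n/\delta,\nu),$$
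corrected $\iota$-equivariantly near the two cone points according to our convention. The other sides are treated in the same way, after permuting the indices and translating $q$.

**Proposition 4.** *For each $N$ and all small $\delta>0$ there is a symplectomorphism $\Phi_{N,\delta}:M\to\mathbb{CP}^2$ taking each $X_j$ to $K_j(\rho)$. Outside the $X_j$, it is given by $(p,q)$ where all $p_j\ge\delta$, and by $\mathrm{id}\times\psi_\delta$ along the sides.*

*Proof.* The formulas agree on overlaps, and those along the sides preserve $t$. For $\delta\ll\rho$ they therefore define a symplectomorphism onto $\mathbb{CP}^2\setminus\bigcup K_j(\rho/2)$. Use it to glue $\mathbb C^2\setminus K_j(\rho/2)$ to $X_j$. The result is contractible, so (Q1) extends the map over $X_j$ without changing it near $\partial X_j$. ∎

In particular, $\partial X_j$ is a $3$-sphere.

**Lemma 5.** *Let $(v,\xi_1),\dots,(v,\xi_m)$ be pairwise $\Gamma$-inequivalent points off the mirrors, where $v$ is a vertex of color $j$. Then the curves $\partial O_v\times\{\xi_i\}$ form an unlink in $\partial X_j$.*

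*Proof.* They are parallel copies of the core of the open solid torus $\partial O_v\times\operatorname{int}(T/W)$. Their linking numbers vanish, since they bound the disjoint disks $O_v\times\{\xi_i\}$ in the ball $X_j$.

It remains to see that the core is unknotted. The boundary of $K_j(\rho)$ is a union of two solid tori. Under $\Phi_{N,\delta}$, the six sides of the hexagon become arcs in distinct meridian disks $\tau=\text{const}$, three in each solid torus. So the core has a grid diagram of size three, and is an unknot. ∎

## 4. Straight Lagrangians come from diagrams

Write $\tilde L$ for the preimage in $\mathfrak t\times\mathfrak t$ of $L\subset M$. Call a family of closed embedded Lagrangians $L_\delta\subset M$, defined for small $\delta>0$, *$N$-straight* if it has the following three properties.

* **(S1)** Over the complement of the hexagons, $\tilde L_\delta$ consists of horizontal sheets $\xi=\text{const}$ over the triangles of $\mathcal T_N$. They are joined in pairs along the edges by bands $\{\tau=\text{const},\ (n/\delta,\nu)\in A\}$. Each arc $A$ is horizontal outside a compact set and satisfies $\int_An\,d\nu=0$. The constants and the arcs do not depend on $\delta$.
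* **(S2)** Each $L_\delta\cap X_j$ is a union of disks whose boundary is an unlink in $\partial X_j$.
* **(S3)** The triangulation of $L_\delta$ whose triangles, edges and vertices correspond to the sheets, bands and disks is a simplicial complex.

**Proposition 6.** *Let $L\subset M$ be a closed embedded Lagrangian. For all large $N$ there is an $N$-straight family whose members are Hamiltonian isotopic to $L$.*

We prove this in §5.

**Proof of Theorem 1(b).** Use any fixed symplectomorphism to regard $L$ as a Lagrangian in $M$, and apply Proposition 6. By (Q1), $L'=\Phi_{N,\delta}(L_\delta)$ is Hamiltonian isotopic to the original surface. Here we make the corrections in $\psi_\delta$ away from the finitely many arcs in $P$.

Outside the $K_j(\rho)$, the surface $L'$ consists of the sheets of a labelled surface $(S,l)$, joined by product bands. Their arcs are fixed arcs scaled by $\sqrt\delta$.

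These arcs have zero action. Indeed, close up an arc in $P$ by a path in $\{n\ge1\}$, where $n\,d\nu$ equals the pullback under $\psi$ of the standard Liouville form. The integral of either form over the resulting loop is the signed area it encloses. So the two forms have the same integral over the arc.

Thus the bands have the form (1) with constant profile $1/3$ and with $k=O(\delta)$. At both ends of every band, deform the profile linearly to a fixed positive function that equals $1/3$ on $[0,2\rho]$ and is standard beyond $3\rho$.

Bands along one side with different labels stay disjoint when $\delta$ is small. Bands with equal labels have disjoint arcs, because $L'$ is embedded. They stay disjoint because all arcs are scaled by the same factor. The isotopy is supported in disjoint disks of $L'$, so it is Hamiltonian.

The result is a closure of a cap for $(S,l)$. For small $\delta$ it is transverse to $\partial K_j(r)$ for $\rho\le r\le4\rho$, and it is conical in $B_j\setminus K_j(4\rho)$. Hence its links in the $\partial B_j$ are unlinks by (S2). Their components have $tb=-1$ by (Q3).

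Finally, add to $l$ the coboundary of a small generic real $0$-cochain, and perturb the arcs accordingly, keeping their action zero. Embeddedness of caps is an open condition. By (S3), distinct edges have distinct pairs of endpoints, so edges with the same colors now have distinct labels. The new labelled surface therefore comes from a diagram $D$. Scaling down the arcs keeps the cap embedded, since arcs whose labels were equal are still disjoint, and it turns the cap into $L(D)$.

The links have changed only by Legendrian isotopy, so $D$ is an unlink diagram. The class $[l]$ has not changed, so Lemma 3 completes the proof. ∎

## 5. Proof of Proposition 6

We work with $\tilde L\subset T^*\mathfrak t$. All constructions are $\Gamma$-equivariant, and estimates are made on a fixed compact set containing a fundamental domain.

Locally, $\tilde L$ is the graph of the differential of a multivalued function, its *front*. Elements of $\Gamma$ act on fronts by isometries of the base and addition of affine functions. In each deformation below, the variation of the front is a globally defined function on $L$. So the deformation is exact, and it is Hamiltonian provided it stays embedded. A new intersection with a mirror would be a double point of $\tilde L$, so it suffices to check embeddedness upstairs.

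Near a fold the front is $g\pm h$. Here $h=y^{3/2}$ on $\{y\ge0\}$, the functions $g,y$ are smooth, and $dy\ne0$.

Fix a function $\kappa$ that vanishes on $(-\infty,1]$, is smooth with $\kappa'>0$ on $(1,\infty)$, equals $(r-1)^{3/2}$ just above $1$, and equals $r$ for $r\ge2$. Put
$$\kappa_\eta(r)=\eta\,\kappa(r/\eta),\qquad \kappa_0(r)=\max(r,0).$$
Since $|\kappa(r)-r\kappa'(r)|\le C\kappa'(r)$, for a variable width $\eta(t)$ we have
$$|\partial_t\kappa_{\eta(t)}(n)|\le C|\eta'(t)|\,\partial_n\kappa_{\eta(t)}(n),\qquad 0\le \partial_n\kappa_{\eta(t)}(n)\le C. \tag{3}$$

The parameters below are chosen in this order: $\epsilon$, $c$, $t_0$, the width of the strips, $N$, $\delta$, and the size of the cores.

### Step 1. Conical models at the special points

In this step we project to the $a$-plane. After a Hamiltonian perturbation, $L$ avoids the nine points and is transverse to the image of the mirrors.

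At an intersection point, which we call a *crossing*, the tangent plane is the graph of an area-reversing linear map $z\mapsto\zeta$. A radially cut-off Hamiltonian quadratic in $\zeta$ preserves the mirror and turns this plane into $\zeta=-\bar z$. A $C^1$-small isotopy then makes $L$ equal to that plane nearby. By (Q4), we may assume that elsewhere the projection has only folds and cusps. Call the cusps and crossings *special points*.

In coordinates centered at a special point, the front is $g+F$, where $g$ is smooth with $g(0)=0$ and $dg(0)=0$. Moreover $F=Rf_0(\vartheta)$ in suitable weighted polar coordinates $(R,\vartheta)$, and $dF\to0$ as $R\to0$. The two cases are as follows.

* At a cusp, $F$ consists of the critical values of $\pm\sigma^4+y_1\sigma^2+y_2\sigma$. The graph of $f_0$ is a *fishtail*: it winds once around the circle and has two cusps and one transverse double point.
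* At a crossing, $g=0$. With $\gamma=\cos\arg w$, the formula $F=\frac12(t\tau+n\nu)$ gives
$$(t,n)=|w|\Big(\frac{1-2\gamma^2}{\sqrt2},\ \gamma\Big),\qquad F=\pm|w|^2\gamma(1-\gamma^2)^{3/2}.$$
The polar angle of $(t,n)$ increases strictly with $\gamma$. So the graph of $f_0$ is a symmetric figure eight with two cusps.

We now define two model fronts, homogeneous of degree one. A *crease* is a ray along which two linear branches, lying over the same side of the ray, are joined.

* **Cusp model.** Take linear coordinates $y_1,y_2$ in which the edges of $\mathcal T_N$ have directions $(1,0),(0,1),(1,1)$. The branches are $0$ on the first quadrant, $y_1$ on $\{y_1\ge0\}$, $y_2$ on $\{y_2\ge0\}$, and a homogeneous function $m$ on the third quadrant that joins the last two smoothly. There are creases along the two positive axes. We also allow the negative of this front.
* **Crossing model.** The branches are $\pm n$. Along the negative $t$-axis there are two creases, one joining the branches over $n>0$ and one joining them over $n<0$.

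Multiply the model by $c>0$. Along each crease, choose orthonormal coordinates $(t,n)$ with $t>0$ in which the two branches are $g\pm c'n$, $n\ge0$. Here $g$ is linear, $\partial_tg=0$, and $c'$ is proportional to $c$. Round the crease to the fold
$$g\pm c'\kappa_{\epsilon t}(n),$$
where $\epsilon>0$ is a small absolute constant. Call the resulting front $c\mathcal F$, and write $\mathcal F=rf_1(\theta)$ in ordinary polar coordinates.

**Claim.** *After a Hamiltonian isotopy, the special points are the centers of disjoint boxes $U\times V$, products of round disks, with the following properties. In each box, $L$ is a disk lying in $U\times\frac12V$, whose front is $c\mathcal F$ outside a compact* core. *Outside the cores, $\tilde L$ misses the mirrors and has only folds. The constant $c$ can be taken arbitrarily small with $V$ fixed.*

*Proof.* Start with a box that meets $\tilde L$ only in the local piece. Cut $g$ off to zero near the center, which is a $C^1$-small change.

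Next replace $F$ by $(1-(1-c)\chi(R/R_0))F$, where $\chi$ decreases from $1$ on $[0,1]$ to $0$ on $[2,\infty)$. On the punctured disk this is $F$ composed with a diffeomorphism. Its differential on $\{R\le 2R_0\}$ tends to zero with $R_0$, uniformly in $c\in(0,1]$. For small $R_0$, decreasing $c$ from $1$ is therefore an embedded isotopy within the box.

The front is now $cF$ on $\{R<R_0\}$. Any fixed embedded deformation of $F$ with compact support in $\{0<R<R_0\}$ stays in the box after multiplication by a small enough $c$. So it suffices to deform $F$ to $\mathcal F$ over an annulus, without regard to size.

First precompose with an isotopy of the punctured disk so that $(R,\vartheta)=(r,\theta)$ on an annulus that is very long in $\log r$. At a crossing this isotopy can be taken radial.

For the appropriate sign of the model, $f_0$ and $f_1$ are joined by fronts $f_s$ of embedded Legendrian curves in $J^1S^1$, each with two ordinary cusps. To see this, reparametrize the circle so that the cusps and double points lie over the same angles, then interpolate the branches linearly. At a crossing this can be done equivariantly.

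Now deform the front to $rf_{\sigma(\log r)}(\theta)$, where $\sigma$ goes slowly from $0$ to $1$, stays there for a while, and returns slowly to $0$ (compare [Ch]). The deformation is obtained by multiplying $\sigma$ by a parameter in $[0,1]$. It has only folds. It is embedded when $\sigma'$ is small: near a fold the two branches have different $\theta$-derivatives, and elsewhere embeddedness follows by compactness. Take $\partial U$ in the region where $\sigma=1$.

At a crossing, multiplication by $c$ is corrected according to the smoothing convention, inside the core. ∎

### Step 2. Passing to level $N$

For each special point $(a_0,b_0)$, choose a vertex $v$ of $\mathcal T_N$ within $O(1/N)$ of $a_0+b_0/N$. For a crossing, choose it on the projection of the mirror. The map
$$(a,b)\mapsto(a-a_0+v-b/N,\ b)$$
is generated by a Hamiltonian of size $O(1/N)$. Apply it to the box, cut off just outside. In the coordinates $(x,\xi)$, the box is then centered over $v$ and contains exactly the model of Step 1.

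As $N\to\infty$, the new surface and its $x$-projection converge smoothly, outside the cores, to the old surface and its $a$-projection. Folds are stable. So for large $N$ there are still only folds outside the cores, and the charts and cutoffs used below can be chosen with bounds uniform in $N$.

Contracting the base towards $v$ preserves the conical end and shrinks the core. This is a compactly supported Lagrangian isotopy of a disk, so it is Hamiltonian. Let $L^\circ$ be the surface obtained by replacing each core by the punctured cone. We will deform $L^\circ$ by an exact embedded isotopy that changes nothing in $U'\times\frac12V$, for some small disk $U'$ around the center of each box. Shrinking the cores into these sets first turns it into a Hamiltonian isotopy of $L$.

### Step 3. Interpolation

Away from the folds, the front of $\tilde L^\circ$ is locally a smooth function $f$. Around each fold curve, choose an immersed strip in the base on which the front is $g\pm h$. Extend $g$ smoothly and $h$ by zero across the fold. Give the strip coordinates $(t,n)$ whose $n$-lines are unit-speed segments within $1^\circ$ of the normal to the fold, with $\partial_nh>0$ where $h>0$.

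In the boxes, use the linear coordinates of Step 1. For $t\le3t_0$, with $t_0$ small, let the strip be the sector $|n|<3\epsilon t$. Let it taper within $\frac13U$. Beyond that it may be as thin as we wish.

Choose a smooth $\eta$ with $0\le\eta(t)\le\epsilon t$ and $|\eta'|\le3\epsilon$, equal to $0$ for $t\le t_0$ and to $\epsilon t$ for $t\ge2t_0$. Put $H_0=c'\kappa_{\eta(t)}(n)$ on the sectors and $H_0=h$ elsewhere. Thus $g\pm H_0$ is the unrounded model near the special points. By (3), for small $\epsilon$ and thin strips:

$$\text{where }H_0>0,\text{ it is smooth and its gradient is nonzero and within }3^\circ\text{ of }\partial_n. \tag{4}$$

Let $I$ denote linear interpolation from the vertices of $\mathcal T_N$, and put $H=IH_0$.

**Lemma 7.** *For large $N$:*

(i) *$\partial_nH>0$ on every triangle on which $H\not\equiv0$.*

(ii) *If $H(v)=0$ at a vertex $v$, the neighbors of $v$ where $H>0$ are consecutive, and there are at most four of them.*

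*Proof.* On the star of a vertex, $\partial_n$ is within $1^\circ$ of a constant vector $Z$. By (4), along any edge directed within $80^\circ$ of $Z$, the value of $H_0$ at the head exceeds the value at the tail, unless both are zero.

Number the six edge vectors $e_i$ cyclically so that $Z$ lies at an angle $\varphi\in[0^\circ,30^\circ]$ from $e_0$ towards $e_1$. If $\varphi\le20^\circ$, consider the pair $e_{-1},e_1$. Otherwise consider the pair $e_0,e_1$. In either case both vectors are within $80^\circ$ of $Z$, and $\partial_n$ is a positive combination of them. Every triangle has edges parallel to both, and these two edges contain all its vertices. This proves (i).

If $H(v)=0$, then $H$ vanishes at $v-e_0$ and $v-e_1$. Since $e_0-e_{-1}=e_1$, positivity at $v+e_{-1}$ implies positivity at $v+e_0$. Since $e_1-e_2=e_0$, positivity at $v+e_2$ implies positivity at $v+e_1$. This proves (ii). ∎

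By (ii), the support of $H$ is a triangulated subsurface, and within it $H$ vanishes exactly on the boundary.

Let $J$ be convolution with a nonnegative radial mollifier of radius $\delta\ll1/N$. Both $I$ and $J$ are linear, fix affine functions, and commute with the symmetries of $\mathcal T_N$. Define a new front by
$$\hat f=JIf,\qquad \hat g=JIg,\qquad \hat h=\kappa_\delta(JH). \tag{5}$$
These definitions agree on the outer parts of the strips, where $f=g\pm H_0$ and $JH>2\delta$. By Lemma 7(i), $\partial_nJH>0$ wherever $JH>0$. So $\hat g\pm\hat h$ has an ordinary fold along the curve $JH=\delta$, and this curve meets each $n$-line once.

Within distance $t_0/2$ of a special vertex, we read (5) branch by branch on the unrounded model. Its creases lie on lines of $\mathcal T_N$. The linear branches are unchanged, $m$ becomes $JIm$, and $\hat h=c'\kappa_{\delta/c'}(n)$, because $c'<1$.

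We make two adjustments so that nothing changes very near the vertex. First, replace the constant width $\delta/c'$ by a width $\hat\eta(t)\le\epsilon t$ with $0\le\hat\eta'\le\epsilon$, equal to $\epsilon t$ near $0$ and to $\delta/c'$ beyond distance $O(\delta)$. Second, cut $JIm$ off to $m$ between the radii $2\sqrt\delta$ and $\sqrt\delta$. Its differential remains $O(c)$. For small $\delta$, both adjustments take place inside the hexagon.

Let $L_\delta$ be the surface with this front, with sufficiently small cores put back.

### Step 4. The isotopy from $L$ to $L_\delta$

On each strip choose a cutoff $\beta$ that vanishes near the outer edge, and equals $1$ on an inner substrip containing $\{h=0\}$ and $\{H_0\neq h\}$. On the sectors, let it vary only in $2.4\,\epsilon t<n<2.6\,\epsilon t$. Put $h'=\beta h+(1-\beta)\hat h$.

*First isotopy.* Move linearly from $(f,g,h)$ to $(\hat f,\hat g,h')$. Interpolants of a smooth function converge to it in the Lipschitz norm. So for large $N$ these changes are arbitrarily $C^1$-small, except on the branch $m$ near its vertex. There the change in $\xi$ is $O(c)$, and $m$ is the only branch in its box. Since $h$ is unchanged near the fold, the inequality $\partial_nh>0$ persists.

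*Second isotopy.* Solve $h'=y^{3/2}$ and $\hat h=y^{3/2}$ as $n=\Psi_0(t,y)$ and $n=\Psi_1(t,y)$. These functions are smooth up to $y=0$, satisfy $\partial_y\Psi_i>0$, and agree near the outer edge and near the special vertices. Put $\Psi_s=(1-s)\Psi_0+s\Psi_1$, and define $h_s$ by $h_s(t,\Psi_s(t,y))=y^{3/2}$. Then $\hat g\pm h_s$ is a smooth family of folds, and
$$(\partial_th_s,\partial_nh_s)=\tfrac32y^{1/2}\,\frac{(-\partial_t\Psi_s,\ 1)}{\partial_y\Psi_s}. \tag{6}$$
This vector is a convex combination of the corresponding vectors for $h'$ and $\hat h$, taken at points of the same $n$-line.

*Embeddedness.* Fix $d>0$, much smaller than the boxes and independent of the strips and of $N$, with the following property. Any two points of $\tilde L^\circ$ at distance less than $d$ lie in a common box, or in a common chart where $\tilde L^\circ$ is a graph or a single fold.

We have $|d\hat h|\le C\sup|dH_0|$, with the supremum taken within distance $O(1/N)$, and $dh$ vanishes on the fold. By (6), if the strips are thin and $N$ is large, all points move by less than $d/3$, apart from some points of the sets $\frac12U\times\frac12V$. Those points stay in these sets, since their centered momenta are $O(c)$. So it suffices to check each chart and each box.

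* A graph stays a graph.
* The two branches of a fold stay disjoint, since $\partial_nh_s>0$.
* In a crossing box, the two folds stay on their own sides of the crease ray. This holds because $H=0$, and hence $JH<\delta$, for $n\le0$. So there are never more than two branches over a point, and their $n$-derivatives differ.
* In a cusp box, we must separate the two branches of a fold from the third branch, whose $t$-derivative is a fixed nonzero multiple of $c$. By (3), $|\partial_tH_0|\le C\epsilon c$. Since $\partial_t$ is an edge direction, $H$ satisfies the same bound. By (3), (5) and (6), the two branches have $t$-derivative at most $C\epsilon c$ in absolute value throughout, with $C$ absolute. For small $\epsilon$ they therefore miss the third branch.

Hence $L_\delta$ is embedded and Hamiltonian isotopic to $L$.

### Step 5. The family $L_\delta$ is $N$-straight

**(S1).** Outside the hexagons, $J$ changes a piecewise linear function only within distance $\delta$ of an edge. The function $\kappa_\delta$ matters only within $O(\delta)$ of a boundary edge of the support of $H$. Take coordinates $(t,n)$ along and across an edge. Near a boundary edge, $H$ is a multiple of $\max(n,0)$. So near every edge, each component of the front has the form
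$$\text{const}+\tau t+\delta\,u(n/\delta),$$
with $u$ a possibly two-valued function independent of $\delta$. The two affine branches being joined agree on the edge, so $u$ is linear, with no constant term, on both ends. The arc $A=\{\nu=u'(n)\}$ therefore satisfies $\int_An\,d\nu=[n\nu-u]_{\partial A}=0$.

**(S3).** This can be checked on the stars of vertices, each of which lies in a single chart for large $N$. In a graph chart the triangulation is $\mathcal T_N$. Near a fold it is the double of the support of $H$ along its boundary. This is simplicial, because a simplex with all its vertices on the boundary lies in the boundary. Near a cusp it is a cone made of ten regularly triangulated $60^\circ$ sectors. Near a crossing, after passing to $M$, it is the double of a regularly triangulated half-plane. These last two are simplicial as well.

**(S2).** There are four kinds of component of $\tilde L_\delta$ over a hexagon $O_v$.

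1. *A graph over all of $O_v$.* This is a disk. The case includes both branches of a strip when $H(v)>0$.
2. *A fold, where $H(v)=0$.* The curve $JH=\delta$ has no closed component in $O_v$, since it meets each $n$-line once. By Lemma 7(ii) it meets $\partial O_v$ in two points. So it is a single arc. The component is the double of a half-disk along this arc, and is a disk.
3. *The center of a crossing box.*
4. *The center of a cusp box.*

In cases 3 and 4, the folds are transverse to the boundaries of the smaller concentric hexagons, down to the region where the front is $c\mathcal F$. So the image of the component in $M$ is its core together with a collar, and is a disk.

It remains to show that the boundary link is trivial. In case 2 the boundary curve bounds the embedded disk
$$\{(x,\ d\hat g+s\,d\hat h):\ |s|\le1\},$$
where $x$ runs over the arc of $\partial O_v$ covered by the curve. In case 3 the same formula works, with $\hat g=0$ and with $\hat h$ the branch that continues $cn$. There the reflection acts on the disk by a half-turn, so its image in $\partial X_j$ is again a disk.

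By the estimates of Step 4, these disks miss one another and all other components. Indeed, each fiber segment is either shorter than $d/3$ or lies in a box. In a crossing box there is no further branch, and in a cusp box the bound on the $t$-derivative separates the segment from the third branch. So the components of kinds 2 and 3 are split unknots, and we may discard them.

A component of kind 4 is a fishtail in the solid torus $\partial O_v\times\frac12V$. Within that solid torus it is isotopic to a constant section, by a Reidemeister I move. No other component of $\tilde L_\delta$ over $O_v$ enters $O_v\times\frac12V$.

Deform all the boundary curves of kind 1 simultaneously through the sections
$$x\mapsto d\hat f\big(v+s(x-v)\big),\qquad x\in\partial O_v,$$
as $s$ goes from $1$ to $0$, where $\hat f$ denotes the relevant branch. This deformation is equivariant. The sections stay disjoint because the graphs over $O_v$ are disjoint, and they avoid the solid tori just used.

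We are left with constant sections as in Lemma 5, and these form an unlink. This proves Proposition 6, and with it Theorem 1. ∎

## 6. Proof of Corollary 2

(a) Every loop in $L$ bounds a disk in $\mathbb{CP}^2$, and its holonomy is, up to sign, the area of that disk modulo $1$. By (2), $\omega$ is rational on $H_2(\mathbb{CP}^2,\overline L(D);\mathbb Z)$ exactly when $[l]$ takes values in $\mathbb Q/\mathbb Z$. This holds if $D$ is rational.

Conversely, suppose $\omega$ is rational on $H_2(\mathbb{CP}^2,L;\mathbb Z)$, and choose $D$ by Theorem 1. Write $l=l_0+d\mu$, where $\mu$ is a real $0$-cochain and $l_0$ vanishes on a spanning forest. The values of $l_0$ are periods of $l$, so they are rational. Move $\mu$ slightly to a rational cochain. Distinct labels stay distinct, the links change by Legendrian isotopy, and $[l]$ is unchanged. By Lemma 3, the resulting rational unlink diagram gives the same Hamiltonian isotopy class.

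For a monotone Lagrangian, the area of a disk is one sixth of its Maslov index, so the rationality condition holds.

(b) The cocycles on $S$ form a closed subgroup of a torus, so the rational ones are dense. Perturb $l$ to a rational cocycle and apply the first assertion of Lemma 3. ∎

## References

[AGV] V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. I, Birkhäuser, 1985.

[BGL] S. Blackwell, D. Gay, P. Lambert-Cole, *Constructing Lagrangians from triple grid diagrams*, arXiv:2306.16404.

[CD] L. Côté, G. Dimitroglou Rizell, *Symplectic rigidity of fibers in cotangent bundles of open Riemann surfaces*, arXiv:2004.04233.

[Ch] B. Chantraine, *Lagrangian concordance of Legendrian knots*, Algebr. Geom. Topol. 10 (2010).

[EF] Y. Eliashberg, M. Fraser, *Topologically trivial Legendrian knots*, J. Symplectic Geom. 7 (2009).

[FK] L. Fehér, C. Klimčík, *Self-duality of the compactified Ruijsenaars–Schneider system from quasi-Hamiltonian reduction*, arXiv:1101.1759.

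[FW] S. Fushida-Hardy, L. Wakelin, *Constructing Lagrangian surfaces in all symplectic toric 4-manifolds from multi-grid diagrams*, arXiv:2610.42076.

[GL] D. Gulati, P. Lambert-Cole, *Moduli spaces of Lagrangian surfaces in $\mathbb{CP}^2$ obtained from triple grid diagrams*, arXiv:2406.12767.

[Lo] E. Looijenga, *Root systems and elliptic curves*, Invent. Math. 38 (1976).

[MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.

[Ra] F. Raymond, *Classification of the actions of the circle on 3-manifolds*, Trans. Amer. Math. Soc. 131 (1968).

[Vi] R. Vianna, *Infinitely many exotic monotone Lagrangian tori in $\mathbb{CP}^2$*, J. Topol. 9 (2016).
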